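\documentclass{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\IA}{\mathbb A}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\HH}{{\rm H}}
\newcommand{\veps}{\varepsilon}
\newcommand{\tw}[1]{\langle #1\rangle}

\DeclareMathOperator{\Sym}{Sym}
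\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\covgon}{cov.gon}
\DeclareMathOperator{\conngon}{conn.gon}
\DeclareMathOperator{\uniirr}{uni.irr}
\DeclareMathOperator{\stabirr}{stab.irr}

\begin{document}

\title{On the connecting gonality in smooth families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the connecting gonality of a complex projective variety can
go up under smooth specialisation, which answers a question of Gounelas
and Kouvidakis. In every dimension $n\geq 2$, the ratio between the
special and the general value can exceed any number smaller than $n$, and
as the dimension grows the jump can be quadratic. We also give simply
connected examples in every dimension $n\geq 3$, and show that the ratio
is unbounded among simply connected varieties.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:introduction}

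The \emph{gonality} of an irreducible projective curve is the least degree
of a map from its normalisation onto $\IP^1$. If $X$ is a projective
variety, its \emph{covering gonality} $\covgon(X)$ is the least gonality
of an irreducible curve through a general point of $X$, and its
\emph{connecting gonality} $\conngon(X)$ is the least gonality of an
irreducible curve through two general points (see~\cite{BDELU}). These
numbers are equal to $1$ exactly when $X$ is uniruled, respectively
rationally connected.

The \emph{degree of irrationality} $\irr(X)$ is the least degree of a
dominant rational map $X\dashrightarrow\IP^{\dim X}$. Its minimum over the
products $X\times\IP^k$ is denoted by $\stabirr(X)$, and its minimum over
all varieties dominating $X$ by $\uniirr(X)$. Pulling back general lines,
one sees that
\begin{equation}\label{eq:chain}
\covgon(X)\leq\conngon(X)\leq\uniirr(X)\leq\stabirr(X)\leq\irr(X).
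\end{equation}

One might expect such invariants to be no larger on a special member of a
smooth family than on the general member. This is so for the gonality of
curves, and both rational connectedness~\cite{KMM} and
rationality~\cite{KT} pass to smooth specialisations. Gounelas and
Kouvidakis~\cite[Proposition~2.2]{GK} confirmed the expectation for the
covering gonality. For the connecting gonality, the difficulty is that the
limit of a curve through two general points may be a chain of curves. They
noted that the invariant goes up when a cubic surface degenerates to a
cone, and left open whether it can go up in a \emph{smooth}
family~\cite[Remark~2.3]{GK}. This is the question that we answer here.

The parallel question for the degree of irrationality is asked
in~\cite[\S4]{BDELU}, and Chen and Stapleton~\cite{CS} proved that this
invariant cannot go up in a smooth family of regular surfaces. Further
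results on families are collected in Appendix~\ref{app:known}. A jump of
$\irr$ need not affect the smaller invariants in~\eqref{eq:chain}: to make
the connecting gonality jump, one has to control every connecting family
of curves on the special fibre, whether or not it comes from a map to a
projective space.

By a \emph{smooth family} we mean a smooth projective morphism $\cX\to U$,
with connected fibres $X_t$, over a smooth connected quasi-projective
curve with a marked point $0$. We prove the following statements.

\begin{theorem}[Corollary~\ref{cor:main}]\label{th:A}
Let $n\geq2$ and $1\leq\lambda<n$. There is a smooth family of
$n$-dimensional varieties with ample canonical bundle such that, for all
$t\neq0$,
\[
\conngon(X_0)>\lambda\cdot\conngon(X_t)
\qquad\text{and}\qquad
\conngon(X_t)=\irr(X_t).
\]
\end{theorem}

\begin{proposition}[Proposition~\ref{prop:quadratic}]
For every $n\geq8$ there is a smooth family of $n$-dimensional varieties
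with $\conngon(X_t)=\irr(X_t)=8n$ for $t\neq0$ and $\conngon(X_0)>n^2$.
\end{proposition}

These varieties are fibred over curves of positive genus. From dimension
three on, such a fibration is not needed.

\begin{theorem}[Propositions~\ref{prop:threefolds} and
\ref{prop:veronese}]\label{th:B}
In every dimension $n\geq3$ there are smooth families of simply connected
varieties with ample canonical bundle in which the difference
$\conngon(X_0)-\irr(X_t)$, for $t\neq0$, is arbitrarily large. In
dimension $\binom{q+2}{2}$, with $q\geq2$, the ratio
$\conngon(X_0)/\irr(X_t)$ in such a family can exceed any number smaller
than $q$.
\end{theorem}

In all these families $\conngon(X_0)>\irr(X_t)$, so the last four
invariants in~\eqref{eq:chain} go up together. So does, for every
$p\geq2$, the $p$-connecting gonality of Chen, Lazarsfeld and
Moretti~\cite{CLM}, which lies between $\conngon$ and $\irr$. For none of
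these invariants is the special value bounded by a universal constant
times the general value, even for simply connected varieties. The property
of being connected by \emph{chains} of curves of gonality at most $d$ does
specialise (Proposition~\ref{prop:chains}).

The idea of the construction is the following. A hypersurface in
$B\times\IP^n$, where $B$ is a curve, is a family of linearly equivalent
divisors on $B$, so it covers $\IP^n$ with the degree of these divisors.
We use a linear system on $B$ to degenerate the trivial bundle to an
unstable one. If the degrees are well chosen, the hypersurface stays
smooth in the limit and the covering is lost. Our lower bounds rest on the
Cayley--Bacharach method of Lopez and Pirola~\cite{LP},
Bastianelli~\cite{Bastianelli} and~\cite{BDELU}, which was applied to
divisors in other ambient varieties in~\cite{SU,LSU}.

We work over $\IC$, and varieties are reduced and irreducible. For a
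vector bundle $\cE$, the space $\IP(\cE)$ parametrises the rank one
quotients of $\cE$. A vector bundle $\cF$ on a variety $B$
\emph{separates} a finite set $\Sigma\subset B$ if the evaluation map
$\HH^0(B,\cF)\to\bigoplus_{b\in\Sigma}\cF_b$ is surjective.

In~\S\ref{s:construction} we build the family over an arbitrary base $B$
and give a criterion that bounds the connecting gonality of its central
fibre. We take $B$ to be a curve in~\S\ref{s:curves}, which gives
Theorem~\ref{th:A}, and a complete intersection surface
in~\S\ref{s:surfaces}, which gives Theorem~\ref{th:B}. Chains of curves
are treated in~\S\ref{s:chains}.

\section{A degeneration of hypersurfaces in projective bundles}
\label{s:construction}

\subsection{The Cayley--Bacharach condition along a fibration}

A finite subset $Z$ of a smooth projective variety $X$ satisfies the
\emph{Cayley--Bacharach condition} if no section of the canonical bundle
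$\omega_X$ is nonzero at exactly one point of $Z$. The next lemma is the
usual trace argument (see~\cite{Bastianelli,BDELU}), in which we keep
track of a morphism.

\begin{lemma}\label{lem:CB}
Let $f\colon X\to B$ be a surjective morphism of smooth projective
varieties with $\dim B>0$, and let $X^\circ\subset X$ be a dense open
subset. There exist positive integers $r,s$ and a finite set
$Z\subset X^\circ$ such that:
\begin{enumerate}
\item $rs=\conngon(X)$ and $r\geq\covgon(B)$;
\item the set $f(Z)$ has $r$ points, each with exactly $s$ preimages in
$Z$;
\item the set $Z$ satisfies the Cayley--Bacharach condition.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n\coloneqq\dim X$ and $\delta\coloneqq\conngon(X)$.
By~\cite[Lemma~2.1]{GK} there are a smooth projective family $\cC\to T$ of
irreducible curves, whose general member $C_\tau$ has gonality $\delta$,
and a morphism $u\colon\cC\to X$, mapping $C_\tau$ birationally onto its
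image, such that $\cC\times_T\cC\to X\times X$ is dominant. In particular
$u$ is dominant and $f\circ u$ is not constant on $C_\tau$. We need only
these two consequences of the connecting property. They are preserved if
we cut $T$ down to dimension $n-1$ by general hyperplanes, make a
generically finite base change and shrink. We may therefore assume that
$T$ is smooth, that $u$ is generically finite, and that there is a finite
$T$-morphism $\phi\colon\cC\to T\times\IP^1$ of degree $\delta$.

For general $\tau$, let $C'_\tau\subset B\times\IP^1$ be the image of
$C_\tau$ by $(f\circ u,\phi)$. Let $s$ be the degree of
$C_\tau\to C'_\tau$ and $r$ the degree of $C'_\tau\to\IP^1$, so that
$rs=\delta$. The projections of the $C'_\tau$ to $B$ are curves, and they
sweep out a dense subset of $B$. A curve dominated by a curve of gonality
at most $r$ has gonality at most $r$, so $r\geq\covgon(B)$.

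Let $w\in T\times\IP^1$ be general and put $Z\coloneqq u(\phi^{-1}(w))$.
Both $\phi$ and $u$ are \'etale at the $\delta$ points of $\phi^{-1}(w)$,
and $u$ maps these points injectively into $X^\circ$. Assertion~(2) holds
by the definition of $r$ and $s$. If $\eta\in\HH^0(X,\omega_X)$, the trace
of $u^\ast\eta$ along $\phi$ is a regular $n$-form on $T\times\IP^1$,
hence is zero. Its value at $w$ is the sum of the values of $\eta$ at the
points of $Z$, each transported by an isomorphism of lines. This sum
cannot have exactly one nonzero term, which proves~(3).
\end{proof}

\subsection{The family}\label{ss:family}

Let $B$ be a smooth projective variety of positive dimension. We fix an
exact sequence of vector bundles on $B$:
\begin{equation}\label{eq:sequence}
0\longrightarrow\cK\longrightarrow\cQ\longrightarrow A\longrightarrow0,
\end{equation}
where $A$ is a line bundle and $\cQ$ has rank $\rho\geq3$. All projections
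to $B$ are denoted by $f$.

\begin{definition}\label{def:admissible}
A pair $(m,L)$, formed by an integer $m>\rho$ and a line bundle $L$ on
$B$, is \emph{admissible} if for $0\leq i\leq m$ the bundle
\[
\cG_i\coloneqq\Sym^i\cK\otimes A^{m-i}\otimes L
\]
is globally generated and $\HH^1(B,\cG_i)=0$.
\end{definition}

\begin{proposition}\label{prop:family}
Let $(m,L)$ be admissible. There is a smooth family $\cX\to U$, over an
open neighbourhood of $0\in\IA^1$, whose fibre $X_t$ is a divisor in the
linear system $|\cO(m)\otimes f^\ast L|$ on $\IP(\cQ)$ if $t\neq0$, and on
$\IP(\cK\oplus A)$ if $t=0$. Each fibre has dimension $\dim B+\rho-2$ and
maps onto $B$.
\end{proposition}

\begin{proof}
Pull back~\eqref{eq:sequence} to $B\times\IA^1$ and push it out along
multiplication by $t$ on $\cK$. We get a vector bundle $\cE$ with
$\cE_t\cong\cQ$ for $t\neq0$ and $\cE_0\cong\cK\oplus A$. Put
$\cW\coloneqq\IP(\cE)$ and $\cL\coloneqq\cO(m)\otimes f^\ast L$, and
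denote by $\cL_0$ the restriction of $\cL$ to the central fibre $W_0$. We
have $f_\ast\cL_0=\bigoplus_i\cG_i$ and the higher direct images vanish,
so $\cL_0$ is globally generated and $\HH^1(W_0,\cL_0)=0$. This gives an
exact sequence
\[
\HH^0(\cW,\cL)\longrightarrow\HH^0(W_0,\cL_0)\longrightarrow
\HH^1(\cW,\cL)\xrightarrow{\ t\ }\HH^1(\cW,\cL)\longrightarrow0.
\]
A surjective endomorphism of a finitely generated $\IC[t]$-module is
injective, so every section of $\cL_0$ extends to $\cW$.

By Bertini's theorem, a general section of $\cL_0$ defines a smooth
divisor $X_0$. Let $\cX$ be the zero scheme of an extension of this
section. The projective morphism $\cX\to\IA^1$ is smooth along $X_0$,
hence over a neighbourhood $U$ of $0$. A fibre of $X_t\to B$ is either a
hypersurface in $\IP^{\rho-1}$ or the whole space. It is nonempty, and it
is connected since $\rho\geq3$. So $X_t$ is connected and maps onto $B$.
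\end{proof}

\subsection{The central fibre}\label{ss:central}

We introduce the notation:
\[
M\coloneqq m-\rho+2,\qquad D\coloneqq\omega_B\otimes\det\cQ\otimes L.
\]
By adjunction, $\omega_{X_t}$ is the restriction of
$\cO(M-2)\otimes f^\ast D$. On $\IP(\cK\oplus A)$, the direct image of
this line bundle is the direct sum of the bundles
\[
\cF_i\coloneqq\Sym^i\cK\otimes A^{M-2-i}\otimes D,
\qquad 0\leq i\leq M-2.
\]
In our applications $\cK$ is negative and $A$ is positive, so $\cF_i$ is
most positive when $i$ is small. The point of the next proof is that only
these summands are needed to separate a small number of points in a fibre.

\begin{proposition}\label{prop:central}
Let $\cX\to U$ be as in Proposition~\ref{prop:family} and put
$c\coloneqq\covgon(B)$.
\begin{enumerate}
\item Suppose that, for $0\leq i\leq M-2$, the bundle $\cF_i$ separates
every set of fewer than $c(M-i)$ points. Then $\conngon(X_0)\geq cM$.
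\item If all the $\cF_i$ are ample then, after shrinking $U$, every fibre
has ample canonical bundle.
\end{enumerate}
\end{proposition}

\begin{proof}
The projection $\cK\oplus A\to\cK$ defines a relative hyperplane
$\IP(\cK)\subset\IP(\cK\oplus A)$. The prime divisor $X_0$ differs from it
because $m>1$. Let $Z,r,s$ be given by Lemma~\ref{lem:CB} for the open
subset $X_0\setminus\IP(\cK)$. If $s\geq M$ then $rs\geq cM$, so we assume
that $s\leq M-1$.

Fix $z\in Z$ and put $b\coloneqq f(z)$. On the fibre
$\IP(\cK_b\oplus A_b)$, choose a product $P$ of $s-1$ linear forms that
does not vanish at $z$ and vanishes at the other $s-1$ points of $Z$ in
this fibre. A generator $y$ of $A_b$ is a linear form with zero locus
$\IP(\cK_b)$, so $y(z)\neq0$. The form $Py^{M-1-s}$ has degree $M-2$ and,
once $D_b$ is trivialised, it lies in
\[
\bigoplus_{i=0}^{s-1}(\cF_i)_b.
\]
If $\cF_0,\ldots,\cF_{s-1}$ all separated $f(Z)$, this form would extend
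to a section of $\bigoplus_i\cF_i$ vanishing at the other points of
$f(Z)$. The resulting section of $\omega_{X_0}$ would be nonzero at $z$
and zero on $Z\setminus\{z\}$, against the Cayley--Bacharach condition.

So there is an index $i\leq s-1$ for which $\cF_i$ does not separate the
$r$ points of $f(Z)$. By assumption $r\geq c(M-i)\geq c(M+1-s)$, and
therefore
\[
rs\geq cs(M+1-s)=cM+c(s-1)(M-s)\geq cM.
\]
This proves~(1). For~(2), note that $\cO(M-2)\otimes f^\ast D$ is the
pullback of $\cO(1)$ by the relative Veronese embedding of
$\IP(\cK\oplus A)$ in $\IP(\bigoplus_i\cF_i)$. It is thus ample, and
ampleness is an open condition on $t$.
\end{proof}

\section{Hypersurfaces over a curve}\label{s:curves}

\subsection{The two fibres}

Let $B$ be a smooth projective curve of genus $g\geq1$ and gonality $c$.
Let $A$ be a line bundle of degree $a$ and $V\subset\HH^0(B,A)$ a base
point free subspace of dimension $n+1\geq3$. We take
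for~\eqref{eq:sequence} the evaluation sequence:
\[
0\longrightarrow\cK\longrightarrow V\otimes\cO_B\longrightarrow A
\longrightarrow0,
\]
and \emph{we assume that $\cK$ is semistable}. Its slope is $-a/n$. Here
$\rho=n+1$ and $M=m-n+1$. Note that $c\leq a$ and $c\leq g+1\leq2g$.

In characteristic zero, symmetric powers of a semistable bundle on a curve
are semistable, and a semistable bundle of positive slope is ample
(see~\cite[\S6.4]{PAG}). By Serre duality, a semistable bundle of slope
greater than $2g-2$ has no $\HH^1$. It follows that a semistable bundle of
slope greater than $2g-2+r$ separates any $r$ points.

\begin{proposition}\label{prop:curve_special}
Let $m\geq n+2$ and let $L$ be a line bundle of degree
\begin{equation}\label{eq:degree}
d\geq\frac{am}{n}+2g.
\end{equation}
Then $(m,L)$ is admissible. After shrinking $U$, the fibres of the
resulting family are $n$-dimensional varieties with ample canonical
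bundle, and
\[
c(m-n+1)\leq\conngon(X_0)\leq\irr(X_0)\leq cm.
\]
\end{proposition}

\begin{proof}
The bundle $\cG_i$ is semistable, of slope $d-ia/n+(m-i)a\geq2g$, so the
pair is admissible. The bundle $\cF_i$ is semistable too. For $i\leq M-2$
we have $m-i>n$, so its slope $\mu(\cF_i)$ satisfies
\begin{align*}
\mu(\cF_i)-(2g-2)&=d-\frac{ia}{n}+(M-2-i)a\\
&\geq2g+\frac{(m-i)a}{n}+(M-2-i)a\\
&\geq2g+(M-1-i)a\geq c(M-i).
\end{align*}
Thus $\cF_i$ is ample and separates every set of fewer than $c(M-i)$
points, and Proposition~\ref{prop:central} applies.

The generic fibre of $X_0\to B$ is a hypersurface of degree $m$ in $\IP^n$
over $\IC(B)$. Projecting it from a rational point outside it gives a
dominant map $X_0\dashrightarrow B\times\IP^{n-1}$ of degree $m$.
Composing with a map $B\to\IP^1$ of degree $c$, we get
$\irr(X_0)\leq cm$.
\end{proof}

\begin{proposition}\label{prop:curve_general}
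Assume moreover that $d\leq c(m-n+1)$. Then
$\conngon(X_t)=\irr(X_t)=d$ for every $t\neq0$.
\end{proposition}

\begin{proof}
For $t\neq0$, the variety $X_t$ is a divisor in $|L\boxtimes\cO(m)|$ on
$B\times\IP^n$. The general fibre of its projection to $\IP^n$ is a
divisor in $|L|$, so $\irr(X_t)\leq d$.

Let $Z,r,s$ be given by Lemma~\ref{lem:CB} for $X_t\to B$. If $s\geq M$
then $rs\geq cM\geq d$. Suppose that $s\leq M-1$ and fix $z\in Z$. A
suitable product of $M-2$ linear forms on $\IP^n$ is nonzero at $z$ and
vanishes at the other points of $Z$ above $f(z)$. If we had $r<d$, then
$\omega_B\otimes L$ would have a section that is nonzero at $f(z)$ and
vanishes on the rest of $f(Z)$. The product of these two sections would
violate the Cayley--Bacharach condition, so $r\geq d$. In both cases
$\conngon(X_t)=rs\geq d$.
\end{proof}

\subsection{The size of the jump}

For large $m$, the two values just computed are close to $cm$ and $am/n$.
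We therefore look for linear systems whose degree is close to the gonality
of the curve.

\begin{corollary}\label{cor:main}
Let $n\geq2$ and $1\leq\lambda<n$. There is a smooth family of
$n$-dimensional varieties with ample canonical bundle such that
$\conngon(X_t)=\irr(X_t)$ and
$\conngon(X_0)>\lambda\cdot\conngon(X_t)$ for all $t\neq0$.
\end{corollary}

\begin{proof}
Let $B\subset\IP^n$ be a general complete intersection of $n-1$
hypersurfaces of degree $e$. We take $A=\cO_B(1)$, with $V$ the space of
linear forms, so that $a=e^{n-1}$ and $\cK=\Omega_{\IP^n}(1)|_B$.

Flenner's theorem~\cite{Flenner} says that a semistable bundle on $\IP^n$
restricts to a semistable bundle on such a curve when $e$ is large. Since
$\Omega_{\IP^n}$ is stable, $\cK$ is semistable for $e\gg0$. By
Lazarsfeld~\cite[Exercise~4.12]{Lectures}, a smooth complete intersection
curve of type $2\leq e_1\leq\cdots\leq e_{n-1}$ has gonality at least
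$(e_1-1)e_2\cdots e_{n-1}$. So $c/a\geq1-1/e$, and we may fix $e$ so large
that $nc/a>\lambda$.

Put $d\coloneqq\lceil am/n\rceil+2g$. The ratio $c(m-n+1)/d$ tends to
$nc/a$ when $m$ goes to infinity, so it exceeds $\lambda$ for large $m$.
We conclude by Propositions~\ref{prop:curve_special}
and~\ref{prop:curve_general}.
\end{proof}

Curves of small genus give a smaller ratio, but they allow the degree $d$
to be linear in the dimension.

\begin{proposition}\label{prop:quadratic}
For every $n\geq8$ there is a smooth family of $n$-dimensional varieties
with $\conngon(X_t)=\irr(X_t)=8n$ for $t\neq0$ and $\conngon(X_0)>n^2$.
\end{proposition}

\begin{proof}
Let $B$ be a general curve of genus $g=n-1$, so that
$c=\lfloor(g+3)/2\rfloor\geq(n+1)/2$. Let $A$ have degree $2g+1=2n-1$ and
take $V=\HH^0(B,A)$, which has dimension $n+1$. By Ein and
Lazarsfeld~\cite{EL}, the kernel of the evaluation map of a line bundle of
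degree at least $2g+1$ is stable. Take $m=3n$ and $d=8n$. The right-hand
side of~\eqref{eq:degree} is $8n-5$, and
\[
c(m-n+1)\geq\frac{(n+1)(2n+1)}{2}>n^2\geq d.
\]
So Propositions~\ref{prop:curve_special} and~\ref{prop:curve_general}
apply.
\end{proof}

\begin{remark}\label{rem:cubic}
A family of surfaces can be obtained without the results of
\cite{Flenner,Lectures,EL}. Let $B$ be a smooth plane cubic and $V$ the
space of linear forms, so that $(g,c,a,n)=(1,2,3,2)$. The bundle
$\cK^\vee$ is globally generated and $\HH^0(B,\cK)=0$. Every line bundle
quotient of $\cK^\vee$ is therefore globally generated and nontrivial, so
it has degree at least $2>3/2$, and $\cK$ is stable. With $(m,d)=(10,17)$
we get a smooth family of surfaces of general type in which
$\conngon(X_t)=17$ for $t\neq0$ and $18\leq\conngon(X_0)\leq20$.
\end{remark}

\begin{remark}
One can follow the covering $X_t\to\IP^n$ to the limit. The pushout in the
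proof of Proposition~\ref{prop:family} comes with a map
$V\otimes\cO\to\cE$, which is an isomorphism for $t\neq0$ and factors
through $A$ at $t=0$. The coverings thus form a rational map
$\cX\dashrightarrow\IP^n$ whose restriction to $X_0$ is the composite
$X_0\to B\to\IP^n$. Its image is only a curve.
\end{remark}

\section{Simply connected families}\label{s:surfaces}

\subsection{Hypersurfaces over a complete intersection surface}

Let $B\subset\IP^N$ be a smooth complete intersection surface of degree
$a$. We assume that $\omega_B$ is nef and that the Picard group of $B$ is
generated by $A\coloneqq\cO_B(1)$. By the Noether--Lefschetz theorem, this
holds for a very general complete intersection of general type. The
surface $B$ is simply connected, and a general projection to $\IP^2$ shows
that $\covgon(B)\leq a$.

\begin{lemma}\label{lem:separation}
For $k\geq2$, the line bundle $\omega_B\otimes A^k$ separates every set of
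fewer than $a(k-1)$ points.
\end{lemma}

\begin{proof}
We use the following theorem of Beltrametti and
Sommese~\cite[Theorem~2.1]{BS}. Let $H$ be a nef line bundle on a smooth
projective surface $B$, with $H^2\geq4r+1$. If $\omega_B\otimes H$ fails
to separate a set of $r$ points, then there is an effective divisor $E$
such that
\[
H\cdot E-r\leq E^2<\tfrac12H\cdot E.
\]
Take $H=A^k$ and $r<a(k-1)$. Then $4r+1\leq4a(k-1)\leq ak^2=H^2$. A
divisor $E$ as above belongs to $|A^j|$ for some $j$ with $1\leq j<k/2$.
The first inequality then gives $r\geq aj(k-j)\geq a(k-1)$, a
contradiction.
\end{proof}

Semistability is now replaced by a positivity assumption. For a vector
bundle $\cK$ and a rational number $\veps$, we say that $\cK\tw{\veps A}$
is ample, or nef, if the class $c_1(\cO(1))+\veps\,c_1(f^\ast A)$ on
$\IP(\cK)$ is so. Both properties pass to quotients and to direct sums,
and if $\cK\tw{\veps A}$ is nef then $\cK\tw{\veps'A}$ is ample for every
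$\veps'>\veps$ (see~\cite[\S6.2]{PAG}).

\begin{proposition}\label{prop:surface}
Consider a sequence~\eqref{eq:sequence} on $B$ with $\cQ$ globally
generated, and assume that $\cK\tw{\veps A}$ is ample for some rational
number $\veps>0$. There is an integer $\kappa\geq0$ with the following
property. For any $m>\rho$, put
\[
\ell\coloneqq\lceil\veps m\rceil+\kappa+3.
\]
Then $(m,A^\ell)$ is admissible. After shrinking $U$, the fibres of the
resulting family are simply connected varieties of dimension $\rho$ with
ample canonical bundle, and
\[
\conngon(X_0)\geq\covgon(B)\,(m-\rho+2).
\]
\end{proposition}

\begin{proof}
Let $\zeta$ be the class of $\cO(1)$ on $\IP(\cK)$. The canonical class of
$\IP(\cK)$ is $-(\rho-1)\zeta+\nu A$ for some integer $\nu$. For
$i\geq0$, the difference between $i\zeta+kA$ and this canonical class is
\[
(i+\rho-1)\zeta+(k-\nu)A,
\]
which is ample when $k-\nu\geq\veps(i+\rho-1)$. Choose an integer
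$\kappa\geq0$ with $\kappa\geq\nu+\veps(\rho-1)+2$. By Kodaira vanishing,
$\Sym^i\cK\otimes A^k$ has no higher cohomology when
$k\geq\veps i+\kappa-2$. By Castelnuovo--Mumford regularity we deduce:
\begin{equation}\label{eq:regular}
\begin{gathered}
\text{for $k\geq\veps i+\kappa$, the bundle $\Sym^i\cK\otimes A^k$}\\
\text{is globally generated and has no higher cohomology.}
\end{gathered}
\end{equation}

It follows that $(m,A^\ell)$ is admissible. Moreover each
$\cG_i\otimes A^{-3}$ is globally generated, so each $\cG_i$ is ample.
Hence $X_0$ is an ample divisor in the simply connected variety
$\IP(\cK\oplus A)$, which has dimension $\rho+1\geq4$. By the Lefschetz
theorem $X_0$ is simply connected, and the other fibres are diffeomorphic
to it.

Finally, for $0\leq i\leq M-2$ we write
\[
\cF_i=\left(\Sym^i\cK\otimes A^{\ell-3}\otimes\det\cQ\right)\otimes
\left(\omega_B\otimes A^{M+1-i}\right).
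\]
The first factor is globally generated by~\eqref{eq:regular}. The second
is an ample line bundle, and by Lemma~\ref{lem:separation} it separates
every set of fewer than $a(M-i)$ points. So $\cF_i$ is ample and separates
the same sets. Since $\covgon(B)\leq a$, Proposition~\ref{prop:central}
applies.
\end{proof}

We need surfaces on which $\veps$ can be taken smaller than $1$. As in the
work of Brotbek and Darondeau~\cite{BD} and of Xie~\cite{Xie} on cotangent
bundles, we check ampleness on a degenerate complete intersection.

\begin{lemma}\label{lem:open}
Let $S\subset\IP^N$ be a two-dimensional closed subset defined by $N-2$
forms of degree $q$, and let $\cK$ be a vector bundle on $\IP^N$. Assume
that $\cK\tw{\veps\cO(1)}$ is ample on each irreducible component of $S$.
Then, for every $e\geq1$, it is ample on a general complete intersection
of $N-2$ hypersurfaces of degree $qe$.
\end{lemma}

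\begin{proof}
The $e$-th powers of the given forms define a scheme with support $S$.
Ampleness on this scheme can be tested on its reduced irreducible
components, and it is an open condition in proper families
\cite[Proposition~1.2.16 and Theorem~1.2.17]{PAG}.
\end{proof}

\subsection{The null-correlation bundle}

A symplectic form on $\IC^4$ gives an exact sequence on $\IP^3$:
\begin{equation}\label{eq:null}
0\longrightarrow\cN\longrightarrow T_{\IP^3}(-1)\longrightarrow
\cO_{\IP^3}(1)\longrightarrow0.
\end{equation}
The null-correlation bundle $\cN$ has rank two and trivial determinant. It
is thus isomorphic to its dual, which is a quotient of
$\Omega_{\IP^3}(1)$. In the next lemma, $A$ denotes the hyperplane class
of $\IP^3$ and its pullbacks.

\begin{lemma}\label{lem:quartic}
Let $S\subset\IP^3$ be a smooth quartic surface containing no line. Then
$\Omega_{\IP^3}(1)\tw{\frac34A}$ is nef on $S$.
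\end{lemma}

\begin{proof}
The space $\Phi\coloneqq\IP(\Omega_{\IP^3}(2))$ parametrises the pairs
formed by a point and a line through it. The class $\zeta$ of $\cO(1)$ on
$\Phi$ is the pullback of the Pl\"ucker class of the Grassmannian of
lines. We must show that $4\zeta-A$ has nonnegative degree on every
irreducible curve $\Gamma\subset\Phi$ lying over $S$.

As $S$ contains no line, the image $\Gamma'$ of $\Gamma$ in the
Grassmannian is a curve. Its preimage $R\subset\Phi$ is an irreducible
surface with $A^2\cdot R=\deg\Gamma'$, and $R$ does not map into $S$. The
pullback of $S$ to $R$ is therefore an effective divisor of class $4A$,
which contains $\Gamma$. Since $A$ is nef, we get
\[
A\cdot\Gamma\leq4A^2\cdot R=4\deg\Gamma'\leq4\,\zeta\cdot\Gamma.
\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:threefolds}
Let $n\geq3$ and $h\geq0$. There is a smooth family of simply connected
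$n$-dimensional varieties with ample canonical bundle such that
$\conngon(X_0)>\irr(X_t)+h$ for all $t\neq0$.
\end{proposition}

\begin{proof}
Let $B\subset\IP^3$ be a very general surface of degree $12$. A smooth
surface of degree $a\geq4$ in $\IP^3$ has covering gonality at least
$a-2$~\cite[Theorem~A]{BDELU}, so $\covgon(B)\geq10$. We
restrict~\eqref{eq:null} to $B$ and add a trivial summand to its first two
terms:
\[
\cK\coloneqq\cN|_B\oplus\cO_B^{\oplus(n-3)},\qquad
\cQ\coloneqq T_{\IP^3}(-1)|_B\oplus\cO_B^{\oplus(n-3)}.
\]
The bundle $\cQ$ is globally generated, of rank $\rho=n$. By
Lemmas~\ref{lem:quartic} and~\ref{lem:open}, $\cK\tw{\frac45A}$ is ample.
For every $m>n$, Proposition~\ref{prop:surface} gives a family of simply
connected varieties with ample canonical bundle such that
\[
\conngon(X_0)\geq10(m-n+2).
\]

By the Euler sequence, $\IP(\cQ)$ is the divisor in $B\times\IP^n$ with
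equation $x_0y_0+\cdots+x_3y_3=0$, and $\cO(1)$ is pulled back from
$\IP^n$. The general fibre of $\IP(\cQ)\to\IP^n$ is a plane section of
$B$, on which $\cO(m)\otimes f^\ast A^\ell$ has degree $12\ell$. So for
$t\neq0$ we have
\[
\irr(X_t)\leq12\ell\leq\frac{48}{5}m+12(\kappa+4).
\]
Since $48/5<10$ and $\kappa$ does not depend on $m$, any sufficiently
large $m$ will do.
\end{proof}

\subsection{Unions of Veronese surfaces}

To obtain large ratios we need $\veps$ close to $0$. We get this from a
complete intersection all of whose components are Veronese surfaces.

\begin{proposition}\label{prop:veronese}
Let $q\geq2$ and $1\leq\lambda<q$. There is a smooth family of simply
connected varieties of dimension $\binom{q+2}{2}$, with ample canonical
bundle, such that $\conngon(X_0)>\lambda\cdot\irr(X_t)$ for all $t\neq0$.
\end{proposition}

\begin{proof}
Put $N\coloneqq\binom{q+2}{2}-1$. We index the coordinates $z_\alpha$ of
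$\IP^N$ by the monomials $x^\alpha$ of degree $q$ in $x_0,x_1,x_2$, and we
write $u_0,u_1,u_2$ for the coordinates attached to $x_0^q,x_1^q,x_2^q$.
The other $N-2$ indices give the equations
\[
z_\alpha^q=u_0^{\alpha_0}u_1^{\alpha_1}u_2^{\alpha_2}.
\]
Their solutions are the points with $u_i=x_i^q$ and
$z_\alpha=\theta_\alpha x^\alpha$, where the $\theta_\alpha$ are $q$-th
roots of unity. The set that they define is thus a finite union of copies
of $\IP^2$, each embedded by the complete linear system
$|\cO_{\IP^2}(q)|$.

On such a copy, $\Omega_{\IP^N}(1)$ is the kernel of the evaluation map of
$\cO_{\IP^2}(q)$. The relations between the monomials of degree $q$ are
generated by the linear relations
$x_i\cdot(x_jx^\beta)=x_j\cdot(x_ix^\beta)$, so this kernel becomes
globally generated after twisting by $\cO_{\IP^2}(1)$. Hence
$\Omega_{\IP^N}(1)\tw{\frac1q\cO(1)}$ is nef on each copy.

Fix a rational number $\veps$ with $1/q<\veps<1/\lambda$. Let
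$B\subset\IP^N$ be a very general complete intersection of $N-2$
hypersurfaces of degree $k=qe$, with $e$ large, so that $a=k^{N-2}$. We
take for~\eqref{eq:sequence} the Euler sequence, with
$\cK=\Omega_{\IP^N}(1)|_B$ and $\cQ=\cO_B^{\oplus(N+1)}$. By
Lemma~\ref{lem:open}, $\cK\tw{\veps A}$ is ample. The theorem of Chen,
Church and Zhao~\cite[Theorem~B]{CCZ} on general complete intersections
gives in this case
\[
\covgon(B)\geq(k-6\sqrt k)(k-1)^{N-3}.
\]
Since $\lambda\veps<1$, we may fix $e$ such that
$\covgon(B)>\lambda\veps a$. For $m>N+1$, Proposition~\ref{prop:surface}
gives a family of simply connected varieties of dimension $N+1$, with
ample canonical bundle, such that
\[
\conngon(X_0)\geq\covgon(B)\,(m-N+1).
\]

For $t\neq0$, the fibre $X_t$ is a divisor in $|A^\ell\boxtimes\cO(m)|$ on
$B\times\IP^N$. Take a general pencil of hyperplane sections of $B$. If
$b$ is one of its base points, then $\{b\}\times\IP^N$ is not contained in
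$X_t$. The pencil therefore induces a dominant map
$X_t\dashrightarrow\IP^1\times\IP^N$ of degree $a\ell$. So
$\irr(X_t)\leq\veps am+a(\kappa+4)$, and the required inequality holds for
large $m$.
\end{proof}

\begin{remark}
By~\cite{CS}, we have $\conngon(X_0)\leq\irr(X_0)\leq\irr(X_t)$ for very
general $t$ in any smooth family of regular surfaces. The bound $n\geq3$
in Proposition~\ref{prop:threefolds} is thus optimal. We do not know
whether the connecting gonality alone can go up in a family of simply
connected surfaces, nor whether the ratio $\conngon(X_0)/\conngon(X_t)$,
for very general $t$, is bounded in each fixed dimension.
\end{remark}

\section{Chains of curves}\label{s:chains}

Gounelas and Kouvidakis also ask in~\cite[Remark~2.3]{GK} whether the
central fibre is at least connected by chains of curves of low gonality.
This follows from a small modification of their argument for the covering
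gonality.

\begin{proposition}\label{prop:chains}
Let $\cX\to U$ be a smooth family with $\conngon(X_t)\leq d$ for all
$t\neq0$. Then any two distinct points of $X_0$ lie on a connected union
of irreducible curves of gonality at most $d$.
\end{proposition}

\begin{proof}
The relative Hilbert scheme has countably many components. So, as in the
proof of~\cite[Proposition~2.2]{GK} and after a base change, there are a
variety $T$ over $U$, a smooth projective family of irreducible curves
$\cC\to T$, a finite $T$-morphism $\cC\to T\times\IP^1$ of degree at most
$d$, and a $U$-morphism $\cC\to\cX$ such that
$\cC\times_T\cC\to\cX\times_U\cX$ is dominant.

Let $x,x'\in X_0$ be distinct. The point $(x,x')$ is in the closure of the
image of this last map. Hence there are a smooth pointed curve
$(\Delta,o)$ and a morphism $\Delta\to\cX\times_U\cX$, sending $o$ to
$(x,x')$, that lifts to $\cC\times_T\cC$ outside $o$. Pull back $\cC$ to
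$\Delta\setminus\{o\}$ and complete it to a smooth surface $\Sigma$,
projective over $\Delta$, on which the maps to $\cX$ and to
$\Delta\times\IP^1$ are morphisms. The fibre $\Sigma_o$ is connected, and
its image in $X_0$ contains $x$ and $x'$.

Let $\Gamma$ be a component of $\Sigma_o$. The extension
$\IC(\Sigma)/\IC(\Delta\times\IP^1)$ has degree at most $d$. The valuation
defined by $\Gamma$ thus restricts to a divisorial valuation of
$\IC(\Delta\times\IP^1)$, with residue degree at most $d$. The
corresponding divisor is a component of the fibre over $o$ of an iterated
blowup of $\Delta\times\IP^1$, so it is a rational curve. Hence $\Gamma$
has gonality at most $d$, and so does its image in $X_0$ if this image is
a curve.
\end{proof}

For $d=1$, the smoothing theorem of Koll\'ar, Miyaoka and Mori~\cite{KMM}
replaces these chains by irreducible rational curves. In the families of
Proposition~\ref{prop:quadratic}, the smooth variety $X_0$ is connected by
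chains of curves of gonality at most $d=8n$, whereas its connecting
gonality is greater than $d^2/64$.

\appendix

\section{Measures of irrationality in families}\label{app:known}

We list some earlier results on the behaviour in families of the
invariants in~\eqref{eq:chain}. The survey~\cite{CM} contains further
references.

\subsection{The covering gonality}
It cannot go up under specialisation in a flat family of irreducible
projective varieties~\cite[Proposition~2.2]{GK}.

\subsection{The connecting gonality}
The condition $\conngon=1$ is open and closed in smooth
families~\cite{KMM}. The invariant can go up when the central fibre is
singular~\cite[Remark~2.3]{GK}.

\subsection{The degree of irrationality and its stable version}
\begin{itemize}
\item The conditions $\irr=1$ and $\stabirr=1$ pass to smooth
specialisations, by Kontsevich and Tschinkel~\cite{KT} and by Nicaise and
Shinder~\cite{NS}. They are not open conditions, by Hassett, Pirutka and
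Tschinkel~\cite{HPT}.
\item The least degree of a dominant rational map to a ruled variety
cannot go up under specialisation. As a consequence, $\irr$ cannot go up
in smooth families of regular surfaces~\cite{CS}.
\item In a smooth family of surfaces, $\irr$ can drop below its very
general value on a dense subset of the base, by Bejleri, Chen, Church and
DeVleming~\cite{BCCD}.
\end{itemize}

\end{document}
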